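\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks]{hyperref}

\title[The Arnoux--Rauzy mapping classes]{The Arnoux--Rauzy mapping classes and the limits of Penner's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Liechti and Strenner wrote each Arnoux--Yoccoz mapping class as a rotation composed with two Dehn twists. We extend this to a normal form for all pseudo-Anosov mapping classes with an Arnoux--Rauzy foliation, in every genus, and we prove that their two twists can never be reduced to one. We also show that Penner's conjecture fails on every closed nonorientable surface of genus at least four.
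\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ and $N_g$ denote the closed orientable and nonorientable surfaces of genus~$g$. In Thurston's classification~\cite{Thu88}, a mapping class is \emph{pseudo-Anosov} when some representative multiplies one measured foliation, the \emph{unstable} one, by a number $\lambda>1$ and multiplies a transverse measured foliation by~$\lambda^{-1}$. Many examples are defined by exhibiting a self-similar foliation, and it is then hard to express them by Dehn twists.

For the examples $\tilde h_g$ of Arnoux and Yoccoz~\cite{AY81}, this was achieved by Liechti and Strenner~\cite{LS18}: up to conjugacy, $\tilde h_g$ is the product of a rotation and two Dehn twists. The unstable foliation of $\tilde h_g$ is one member of an uncountable family, the Arnoux--Rauzy foliations. Our goal is to find all pseudo-Anosov mapping classes belonging to this family, and to determine how far descriptions of this kind can be shortened or extended.

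Fix $g\ge3$. For each ordered pair of distinct indices $i,j\in\Z/g$, take a unit square $R_{ij}$ with coordinates $(s,t)$. Glue the right side of $R_{ij}$ to the left side of $R_{i'j}$, where $i'$ is the first index after $i$ other than~$j$. Glue its top to the bottom of $R_{ij'}$, where $j'$ is the first index after $j$ other than~$i$. The result is~$S_g$. The rows $A_j=\bigcup_iR_{ij}$ and the columns $B_i=\bigcup_jR_{ij}$ are annuli with core curves $a_j$ and~$b_i$. Put
\[
T_i=T_{a_i}\circ T_{b_i}^{-1},
\]
where $T_c$ is the left Dehn twist about~$c$. The squares have the symmetries
\begin{align*}
r&\colon (s,t)\in R_{ij}\mapsto(s,t)\in R_{i+1,j+1},\\
\rho&\colon (s,t)\in R_{ij}\mapsto(1-s,1-t)\in R_{-i,-j},\\
\iota&\colon (s,t)\in R_{ij}\mapsto(t,s)\in R_{ji}.
\end{align*}
When $g=3$, each row and column has two squares, so rotating every square by $180$ degrees defines a further symmetry~$J$. Let $\Sigma_g$ be the finite group generated by $r$ and $\rho$, together with $J$ if $g=3$. It permutes the indices, and $\sigma T_i\sigma^{-1}=T_{\sigma(i)}$. The involution $\iota$ commutes with $\Sigma_g$ and the $T_i$, and $S_g/\iota=N_{g+1}$. On this quotient, $T_i$ is a single Dehn twist.

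For a positive vector $x\in\R^g$, let $\calF_x$ be the measured foliation defined by the closed form $\theta_x$ that equals $x_i\,ds+x_j\,dt$ on~$R_{ij}$. If one coordinate of $x$ exceeds the sum of the others, \emph{Arnoux--Rauzy induction} subtracts that sum from it. The \emph{Rauzy gasket} $\calR_g$ is the set of positive vectors for which this can be repeated forever. An \emph{Arnoux--Rauzy mapping class} is a pseudo-Anosov mapping class of $S_g$ or $N_{g+1}$ whose unstable foliation is homeomorphic to $\calF_x$ or $\calF_x/\iota$ for some $x\in\calR_g$. We assume nothing about the stable foliation, and we do not assume that the induction is periodic.

\begin{theorem}\label{thm:normal}
A mapping class of $S_g$ or $N_{g+1}$, $g\ge3$, is an Arnoux--Rauzy mapping class if and only if it is conjugate to
\[
T_{i_1}\circ\cdots\circ T_{i_k}\circ\sigma,
\]
where $\sigma\in\Sigma_g$ and every $\sigma$-orbit of indices contains one of $i_1,\dots,i_k$. Two such products are conjugate if and only if their data are related by the moves
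\begin{align*}
(i_1,\dots,i_k;\sigma)&\sim(i_2,\dots,i_k,\sigma(i_1);\sigma),\\
(i_1,\dots,i_k;\sigma)&\sim(\tau(i_1),\dots,\tau(i_k);\tau\sigma\tau^{-1}),\qquad\tau\in\Sigma_g.
\end{align*}
\end{theorem}

In particular, the $2g$th power of every Arnoux--Rauzy mapping class arises from Penner's construction. The two theorems of~\cite{LS18} correspond to $k=1$ and $\sigma=r$: the product $T_1\circ r$ is $\tilde h_g$ on $S_g$, and it is the nonorientable Arnoux--Yoccoz mapping class $h_g$ on~$N_{g+1}$. The case $g=3$, $\sigma=1$ confirms the expectation, stated in~\cite{LS18} without proof, that the products $T_3T_2T_1^k$ belong to the Arnoux--Rauzy family.

Since $h_g$ needs only one twist, one may hope that a better choice of the finite order factor would do the same for~$\tilde h_g$. This is impossible in every genus.

\begin{theorem}\label{thm:two}
For $g\ge3$, the mapping class $\tilde h_g$ is not the product of a finite order element and a power of a single Dehn twist.
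\end{theorem}

In the lowest genus, the hypothesis on the foliation can be made intrinsic.

\begin{theorem}\label{thm:N4}
Every pseudo-Anosov mapping class of $N_4$ whose unstable foliation is transversely orientable and has only one singularity is an Arnoux--Rauzy mapping class.
\end{theorem}

\subsection*{History and motivation}

For $g=3$, the foliations $\calF_x$ suspend the interval exchanges of Arnoux and Rauzy~\cite{AR91}. See~\cite{AS13,DHS} for the gasket and its dynamics. Do and Schmidt~\cite{DS16} realized a sequence of the corresponding genus three mapping classes by loops in a Rauzy diagram. For the Arnoux--Yoccoz surfaces, the nonorientable quotient appears in~\cite{AY81,Bow13,Str18}. Bowman~\cite{Bow13} showed that these surfaces are hyperelliptic only for $g=3$, which agrees with the special role of $J$ above.

\subsection*{Generalizations}

The broadest possible extension of these results would say that every pseudo-Anosov mapping class has a power arising from Penner's construction. This is known as Penner's conjecture. Shin and Strenner~\cite{SS15} disproved it on orientable surfaces using Galois conjugates of $\lambda$ on the unit circle, and asked whether that is the only obstruction. Liechti and Strenner~\cite{LS20} showed that this obstruction never applies to nonorientable surfaces or to orientation-reversing maps, and asked whether the conjecture holds in those settings \cite[Questions 1.11 and 1.12]{LS20}. All three questions have negative answers.

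\begin{theorem}\label{thm:false}
Each of the following classes contains a pseudo-Anosov map no power of which arises from Penner's construction:
\begin{enumerate}
\item the maps of $N_{g+1}$, for any $g\ge3$;
\item the orientation-reversing maps of $S_g$, for any $g\ge3$;
\item the lifts of powers of $h_4$ to unbranched covers $N_{29}\to N_5$.
\end{enumerate}
\end{theorem}

The example in (3) has an orientable invariant foliation, and its stretch factor is a power of that of~$h_4$. The proof applies equally to its orientable double cover. So the stretch factor alone cannot decide whether a power arises from Penner's construction.

\section{Background}

\subsection{The Arnoux--Rauzy surfaces}\label{sec:surfaces}

Place $R_{ij}$ in the plane as $[i,i+1]\times[j,j+1]$ with $i<j<i+g$, and divide by the translation~$(g,g)$. The squares form an annulus $\calA$ with core curve~$\gamma$. Its lower boundary consists of the edges
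\[
\alpha_j\colon(j,j)\to(j,j+1),\qquad\beta_j\colon(j,j+1)\to(j+1,j+1).
\]
They are glued to the upper edges $(j+1,j+g)\to(j+1,j+g+1)$ and $(j,j+g)\to(j+1,j+g)$, respectively. So the two boundaries read $\alpha_1\beta_1\cdots\alpha_g\beta_g$ and $\beta_1\alpha_1\cdots\beta_g\alpha_g$. After gluing they form a graph $E$ with two vertices $P$ and $Q$, where $\alpha_j$ runs from $P$ to $Q$ and $\beta_j$ from $Q$ to~$P$. Hence the genus is~$g$.

For positive vectors $x$ and $y$, the charts $(s,t)\mapsto s(x_i,-y_i)+t(x_j,y_j)$ on $R_{ij}$ define a translation surface $X(x,y)$ with vertical foliation $\calF_x$ and singularities $P$ and~$Q$. Write $|x|=\sum x_i$ and $\xi_j=2(x_1+\dots+x_{j-1})$. In these charts, $\calA$ is the cylinder $\R/2|x|\Z\times[0,|y|]$ with $2g$ isosceles triangles removed; see Figure~\ref{fig:notch}. We call them \emph{notches}. The lower notch $j$ has base $[\xi_j,\xi_j+2x_j]\times\{0\}$ and height~$y_j$. We call its apex the lower \emph{tip}~$j$, and we call $(\xi_j,0)$ the lower \emph{foot}~$j$. The upper notches, tips and feet are the images of the lower ones under $\iota$, which is the glide reflection $(\xi,\eta)\mapsto(\xi+|x|,|y|-\eta)$.

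\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.98]
\fill[gray!20] (0,0)--(3.4,.6)--(6.8,0)--(7.8,.5)--(8.8,0)--(9.6,.8)--(10.4,0)--(11,.6)--(11.6,0)--(11.6,2.324)--(9.2,1.9)--(5.8,2.5)--(5.2,1.9)--(4.6,2.5)--(3.8,1.7)--(3,2.5)--(2,2)--(1,2.5)--(0,2.324)--cycle;
\draw[thick] (0,0)--(3.4,.6)--(6.8,0)--(7.8,.5)--(8.8,0)--(9.6,.8)--(10.4,0)--(11,.6)--(11.6,0);
\draw[thick] (11.6,2.324)--(9.2,1.9)--(5.8,2.5)--(5.2,1.9)--(4.6,2.5)--(3.8,1.7)--(3,2.5)--(2,2)--(1,2.5)--(0,2.324);
\draw[dashed] (0,0)--(0,2.324) (11.6,0)--(11.6,2.324);
\foreach \p in {(0,0),(6.8,0),(8.8,0),(10.4,0),(11.6,0),(9.2,1.9),(5.2,1.9),(3.8,1.7),(2,2)} \fill \p circle (2pt);
\foreach \p in {(3.4,.6),(7.8,.5),(9.6,.8),(11,.6),(5.8,2.5),(4.6,2.5),(3,2.5),(1,2.5)} \filldraw[fill=white] \p circle (2pt);
\foreach \x/\n in {3.4/1,7.8/2,9.6/3,11/4} \node at (\x,0.05) {\small$\n$};
\foreach \x/\n in {9.2/1,2/2,3.8/3,5.2/4} \node at (\x,2.45) {\small$\n$};
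\node at (1.7,.6) {$\alpha_1$};\node at (5.1,.6) {$\beta_1$};
\node at (7.4,1.9) {$\beta_1$};\node at (10.8,1.9) {$\alpha_1$};
\end{tikzpicture}
\caption{The annulus $\calA$ for $g=4$. The black vertices are $P$ and the white vertices are~$Q$.}
\label{fig:notch}
\end{figure}

The vertical return map rotates the circle by half its length and then exchanges the two halves of each base. This is the Arnoux--Rauzy interval exchange. For $x=(\lambda^{-1},\dots,\lambda^{-g})$ with $|x|=1$, it is the Arnoux--Yoccoz exchange, and $\tilde h_g$ is represented by an orientation-preserving homeomorphism carrying $\theta_x$ to~$\lambda\theta_x$.

Every foot and every tip emits one vertical separatrix. The cyclic order around $P$ is lower foot~1, upper tip~1, lower foot~2, and so on. Applying $\iota$ gives the cyclic order around~$Q$.

\subsection{Arnoux--Rauzy induction}\label{sec:induction}

Let $M_i$ be the linear map that replaces $x_i$ by $|x|$ and keeps the other coordinates. It undoes one step of the induction.

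\begin{lemma}\label{lem:twist}
For all positive $x$ and $y$, the mapping class $T_i$ is represented by an isomorphism of translation surfaces $X(x,M_iy)\to X(M_ix,y)$ that is the identity outside $A_i\cup B_i$ and commutes with~$\iota$.
\end{lemma}

\begin{proof}
The parallelograms outside $A_i\cup B_i$ are the same in both surfaces. In both, the universal cover of $A_i$ is the region between a broken line $\Gamma$ with period $p=\sum_{k\ne i}(x_k,-y_k)$ and a translate of~$\Gamma$. The translation vectors are $(x_i,|y|)$ and $(|x|,y_i)$. They differ by $p$, so the two regions coincide. In the coordinates of the squares, the identity map of this region is a left Dehn twist of~$A_i$. Conjugating by $\iota$ gives a right twist of $B_i$, whose interior is disjoint from~$A_i$.
\end{proof}

Let $x\in\calR_g$, and let $y$ be any positive vector. Write $x=x^0,x^1,\dots$ for the orbit under the induction, so that $x^n=M_{i_n}x^{n+1}$. Put
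\[
y^0=y,\qquad y^{n+1}=M_{i_n}y^n,\qquad L_n=|x^n|,\qquad G_n=T_{i_0}\cdots T_{i_{n-1}}.
\]
By the lemma, $G_n$ identifies $X(x^n,y^n)$ with $X(x,y)$. We call this picture of $X(x,y)$ \emph{stage}~$n$. Note that $x^n_{i_n}=L_{n+1}$.

The differences $L_n-L_{n+1}=\sum_{k\ne i_n}x^n_k$ tend to zero. So every index occurs infinitely often among the $i_n$, we have $L_n\to0$, and $\min_jy^n_j\to\infty$. Also, $x^n$ has distinct coordinates, since two equal ones could never change. At stage $n$, an upward separatrix travels at least $\min_jy_j^n$ before leaving $\calA$, because the lower tip $j$ is never below the upper notch~$j$. Hence $\calF_x$ has no saddle connections.

\subsection{Penner's construction}

Let $A$ and $B$ be multicurves that together fill an oriented surface. Penner~\cite{Pen88} proved that a product of left twists about curves of $A$ and right twists about curves of $B$ is pseudo-Anosov if every curve is used. The multicurves $\{a_i\}$ and $\{b_i\}$ are an example. On a nonorientable surface, one uses filling two-sided curves with oriented neighborhoods whose orientations disagree at every crossing. The lift of such a product to the orientable double cover has the form just described.

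The next lemma transfers the height function argument of Shin and Strenner~\cite{SS15} from train track weights to homology.

\begin{lemma}\label{lem:height}
Let $\phi$ be a product of left twists about curves of a multicurve $A$ and right twists about curves of a multicurve $B$ on a closed oriented surface~$S$. Then $\phi_*$ has no eigenvalue of modulus one on $H=H_1(S;\C)$ other than~$1$. If $\phi_*$ is unipotent, then $(\phi_*-1)^2=0$.
\end{lemma}

\begin{proof}
Discard unused curves, and let $W\subset H$ be the span of the others. Then $\phi_*$ is trivial on $H/W$ and on~$W^\perp$. Write $v\in W$ as $v_A+v_B$, with the summands in the spans of $A$ and $B$, and put $q(v)=\re(v_A\cdot\overline{v_B})$. Here the dot is the intersection pairing. If $v\in W^\perp$, then $v_A,v_B\in W^\perp$. So $q$ is well defined on $W'=W/(W\cap W^\perp)$.

Each allowed twist about a curve $c$ increases $q(v)$ by~$|c\cdot v|^2$. If $\phi_*v=\mu v$ in $W'$ with $|\mu|=1$, all these increments vanish. Then $v$ is orthogonal to every curve, so $v=0$ in~$W'$. This proves the first claim. If $\phi_*$ is unipotent, it shows that $W'=0$, and so $(\phi_*-1)H\subset W\subset W^\perp$.
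\end{proof}

\subsection{Finite order mapping classes}\label{sec:CW}

We use the Chevalley--Weil formula~\cite{CW34} in the following form. Let $Y\to S^2$ be a branched cover with finite abelian deck group and local monodromies $\delta_1,\dots,\delta_b$. For a nontrivial character $\psi$, write $\psi(\delta_j)=e^{2\pi i\kappa_j}$ with $0\le\kappa_j<1$. The $\psi$-eigenspace of $H_1(Y;\C)$ has dimension $\#\{j:\kappa_j\ne0\}-2$. When this dimension is one, the Hermitian intersection form on the eigenspace is positive if $\sum\kappa_j=1$ and negative if $\sum\kappa_j=2$, for a suitable global sign convention.

These signs constrain what one Dehn twist can do. The argument is in the spirit of Krein's theory of eigenvalues on the unit circle.

\begin{lemma}\label{lem:sign}
Let $U$ be an isometry of a nondegenerate Hermitian form on $\C^{2m}$, with distinct eigenvalues $\omega_1,\dots,\omega_{2m}$ in cyclic order on the unit circle. Let $\epsilon_j$ be the sign of the form on the $j$th eigenline. Let $U'v=U(v+i\kappa\langle v,c\rangle c)$ with $\kappa\in\R$. Suppose that a constant multiple $\delta(t)$ of $t^{-m}\det(t-U')$ is real and nonzero at every~$\omega_j$. Then $\delta(\omega_j)$ and $\delta(\omega_{j+1})$ have opposite signs if and only if $\epsilon_j=\epsilon_{j+1}$.
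\end{lemma}

\begin{proof}
The function $F(\vartheta)=e^{-im\vartheta}\det(e^{i\vartheta}-U)$ is a constant multiple of a real function. The derivative of this real function alternates in sign along the zeros $\vartheta_j=\arg\omega_j$. If $c_j$ is the component of $c$ in the $j$th eigenline, the determinant formula for a rank one perturbation gives
\[
\omega_j^{-m}\det(\omega_j-U')=-\kappa\langle c_j,c_j\rangle F'(\vartheta_j).\qedhere
\]
\end{proof}

\section{Proofs}

\subsection{The normal form}

The main step is to recover the induction from the foliation alone. Let $x\in\calR_g$. A \emph{diagonal} of $X(x,y)$ is a saddle connection joining opposite corners of an immersed closed rectangle that has horizontal and vertical sides and contains no other singularity. These are the edges of the veering triangulation as described by Gu\'eritaud~\cite{Gue16}, and the best approximations of~\cite{DU15}.

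A diagonal has a width, a height, and two associated separatrices, which run along the vertical sides of its rectangle. It has \emph{type} $PQ$ if its lower end is $P$ and its upper end is $Q$, and type $QP$ in the opposite case. A diagonal of either type, with separatrices $\ell$ and $\ell'$, is \emph{tight} if $\ell$ and $\iota(\ell')$ are two steps apart in the cyclic order. We say \emph{narrow} to mean of sufficiently small width.

\begin{lemma}\label{lem:diagonals}
The arcs $G_n(\alpha_j)$ and $G_n(\beta_j)$ are tight diagonals of type $PQ$, and every narrow diagonal of type $PQ$ is one of them. If $g\ge4$, there are arbitrarily narrow diagonals of type $QP$ that are not tight.
\end{lemma}

\begin{proof}
At any stage, the universal cover of $A_j$ lies between the graphs of two strictly decreasing functions, and $\alpha_j$ crosses it with positive slope. The rectangle spanned by $\alpha_j$ therefore meets these graphs only at the ends of $\alpha_j$, so $\alpha_j$ is a diagonal. Its separatrices start at the lower foot $j$ and the upper foot $j+1$, so it is tight. The same follows for $\beta_j=\iota(\alpha_j)$.

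Each half of a notch is half of one of these rectangles. So vertical trajectories can be continued from $\calA$ into the notches. Between the heights $0$ and $|y^n|$, they meet singularities only at the tips and feet.

There are finitely many saddle connections of bounded length. Thus a narrow diagonal $d$ of type $PQ$ has height in $(|y^{n-1}|,|y^n|]$ for some $n\ge1$. Work at stage $n$, and suppose that $d$ has positive slope; the other case is the mirror image. Then $d$ starts at a lower foot $j$, in the same quadrant as~$\alpha_j$. Since $y_j^n\le|y^{n-1}|$, it is taller than $\alpha_j$, and so its width is less than~$x_j^n$. The right side of its rectangle ends at an upper tip or an upper foot. The upper tips are $P$, so it ends at an upper foot, and $d$ has height~$|y^n|$.

Put $i=i_n$. The base of the upper notch $i$ covers the bases of all lower notches $k\ne i$, with $x_i^{n+1}$ to spare on either side. Hence $j=i$. The diagonal $G_{n+1}(\alpha_i)$ lies in the same quadrant as $d$ and has the same height, so it equals~$d$.

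For the last claim, note that the upper tip $i$ lies above the midpoint of the union of the lower bases $k\ne i$. The lower tip $i+1$ is to its left and the lower tip $i-1$ is to its right. No lower tip is directly below it, since there are no vertical saddle connections. If $g\ge4$, then on at least one side the horizontally nearest lower tip has an index $l\notin\{i-1,i,i+1\}$. The rectangle spanned by the lower tip $l$ and the upper tip $i$ has height $|y^n|-y^n_i-y^n_l>0$ and contains no other tip or foot. It gives a diagonal of type $QP$ that is not tight and has width less than~$L_n$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $x,x'\in\calR_g$, and let $\phi$ be a homeomorphism with $\phi(\calF_x)=\calF_{x'}$. Then $\phi$ takes each narrow diagonal of $X(x,y)$, up to homotopy of arcs in $(S_g,\{P,Q\})$, to a diagonal of $X(x',y')$ with the same width and the corresponding separatrices.
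\end{lemma}

\begin{proof}
Draw short horizontal segments from the singularities, one in each horizontal direction. Fix a vertical separatrix $\ell$ and one of its sides. Consider the crossings of $\ell$ with these segments for which the singularity is on the chosen side. Call a crossing a \emph{record} if it is closer to the singularity than all earlier ones. The narrow diagonals on that side of $\ell$ correspond to the records at small distance. Each is homotopic to the path that follows $\ell$ to the crossing and then the segment to the singularity.

Inside small disks around the singularities, the images of the segments under $\phi$ can be slid along the leaves onto the horizontal segments of $X(x',y')$. For some $\varepsilon>0$, this matches the crossings at distance less than $\varepsilon$, preserving their order, their distances and the homotopy classes of the paths. Whether such a crossing is a record depends only on the crossings at distance less than~$\varepsilon$.
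\end{proof}

\begin{proposition}\label{prop:rigid}
Let $x,x'\in\calR_g$, and let $\phi$ be an orientation-preserving homeomorphism with $\phi(\calF_x)=\calF_{x'}$. Then $\phi$ is isotopic to $G'_m\sigma G_n^{-1}$ for some $m,n$ and some $\sigma\in\Sigma_g$ with $(x')^m=\sigma x^n$. Here primes refer to the induction of~$x'$.
\end{proposition}

\begin{proof}
The map $\phi$ may exchange $P$ with $Q$, and it may exchange up with down. Call it \emph{even} if it does both or neither. Even maps preserve the types $PQ$ and $QP$, and odd maps exchange them. The maps $r$ and $\rho$ are even. The map $J$ fixes $P$ and $Q$ and is odd.

Suppose that $\phi$ is even. The arcs $G_n(e)$, $n\ge0$, form one family for each of the $2g$ edges $e$ of~$E$. A family is determined by its quadrant at $P$, and also by its quadrant at~$Q$. The arcs $G_n(\alpha_j)$ and $G_{n+1}(\alpha_j)$ differ only if $j=i_n$, and then the first has width $L_{n+1}$ and the second is narrower. The same holds for~$\beta_j$. So the widths that occur are $L_1>L_2>\cdots$, each exactly once with positive slope. Moreover, $G_n(E)$ consists of the widest member of width less than $L_n$ from each family.

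By Lemmas \ref{lem:diagonals} and~\ref{lem:transfer}, applied to $\phi$ and $\phi^{-1}$, for large $n$ there is an $m$ with $L'_m=L_n$, and $\phi$ takes the arcs of $G_n(E)$ to those of $G'_m(E)$ up to homotopy. Thus $\psi=(G'_m)^{-1}\phi G_n$ can be isotoped to preserve~$E$. It preserves the signs of slopes, so it permutes the~$\alpha_j$.

Choose $\sigma\in\langle r,\rho\rangle$ so that $\sigma^{-1}\psi$ fixes the oriented arc~$\alpha_1$. Since $\sigma^{-1}\psi$ preserves the cyclic order at $P$, it fixes every edge of~$E$. Comparing widths gives $(x')^m=\sigma x^n$. The complement of $E$ is an annulus, so $\sigma^{-1}\psi$ is isotopic to some~$T_\gamma^k$. It preserves the cohomology class of $\theta_{x^n}$, while $T_\gamma^k$ changes the period of $a_1$ by~$\pm2kL_n$. Hence $k=0$.

Now suppose that $\phi$ is odd. If $g=3$, apply the even case to $\phi J$, and use that $J$ commutes with all~$T_i$. If $g\ge4$, consider the commutator $\iota\phi^{-1}\iota\phi$. It preserves $\calF_x$, the orientation, the upward direction, and both singularities. So it fixes the unique diagonal of type $PQ$ with positive slope and width $L_n$, for large~$n$. It therefore fixes a separatrix at each singularity, and hence all separatrices. Thus $\phi$ commutes with $\iota$ on separatrices and preserves tightness. But it takes narrow diagonals of type $QP$ to diagonals of type $PQ$. This contradicts Lemma~\ref{lem:diagonals}.
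\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We first work on~$S_g$. Let $\phi=T_{i_1}\cdots T_{i_k}\sigma$ be as in the statement. A product containing every $M_i$ has positive entries. Hence the matrices $M_{i_1}\cdots M_{i_k}\sigma$ and $\sigma^{-1}M_{i_k}\cdots M_{i_1}$ have positive eigenvectors $x$ and $y$, with eigenvalues $\lambda,\mu>1$. The vector $x$ lies in $\calR_g$, and its induction follows the indices $i_1,\dots,i_k,\sigma(i_1),\dots,\sigma(i_k),\dots$. By Lemma~\ref{lem:twist}, $\phi$ is represented by an isometry $X(x,y)\to X(\lambda x,y/\mu)$ with derivative~$\pm1$. Comparing areas gives $\lambda=\mu$. So $\phi$ is pseudo-Anosov with unstable foliation~$\calF_x$.

Conversely, let $\phi$ be an Arnoux--Rauzy mapping class. After a conjugation we have $\phi(\calF_x)=\calF_{\lambda x}$ with $x\in\calR_g$ and $\lambda>1$. The conjugating map may be taken to preserve orientation, since $\iota$ preserves~$\calF_x$. Proposition~\ref{prop:rigid} gives $\phi=G_m\sigma G_n^{-1}$ with $\lambda x^m=\sigma x^n$. Then $m>n$ and
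\[
G_n^{-1}\phi G_n=T_{i_n}\cdots T_{i_{m-1}}\sigma.
\]
Also $i_{m+j}=\sigma(i_{n+j})$ for all $j\ge0$. Every index occurs infinitely often, so the condition on orbits holds.

Both moves in the theorem are conjugations. Suppose that $\psi$ conjugates one product $\phi$ to another product~$\phi'$. After scaling the eigenvector $x'$, we have $\psi(\calF_x)=\calF_{x'}$, so $\psi=G'_m\tau G_n^{-1}$ with $\tau\in\Sigma_g$. Conjugating $\phi$ by $G_n$ or $\phi'$ by $G'_m$ amounts to repeating the first move. Conjugating by $\tau$ is the second move. We may therefore assume that $\phi=\phi'$. The mapping class determines $\lambda$, and it determines $x$ up to scale through the periods $\theta_x(\alpha_j\beta_j)=2x_j$. The induction of $x$ then determines the indices, and the equation $L_k=L_0/\lambda$ determines~$k$. These in turn determine~$\sigma$.

Finally, the orientation-preserving lift embeds the mapping class group of $N_{g+1}$ into that of $S_g$~\cite{BC72}. All the maps $T_i$, $G_n$, $\sigma$ and $\tau$ descend to $N_{g+1}$, so the same identities prove the theorem there.
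\end{proof}

For the Arnoux--Yoccoz vector $x$ we have $M_1rx=\lambda x$. So $(T_1r)^{-1}\tilde h_g$ preserves~$\theta_x$. By Proposition~\ref{prop:rigid}, it equals $G_n\sigma G_n^{-1}$ with $\sigma x^n=x^n$. The coordinates of $x^n$ are distinct and $J$ negates $\theta_x$, so $\sigma=1$. This recovers the formula $\tilde h_g=T_1\circ r$ of~\cite{LS18}.

\begin{proof}[Proof of Theorem~\ref{thm:N4}]
The unstable foliation is given by a closed form $\theta$ with one six-pronged singularity. All half-leaves are dense, apart from those that end at the singularity, and there are no saddle connections. The leaves cannot be oriented coherently, because $N_4$ is nonorientable. So for a short transverse arc, some leaf leaves the arc and first returns to it from the same side. Close up this leaf segment along the arc and tilt it slightly. We obtain a one-sided simple closed curve transverse to the foliation, of measure $L$, say.

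The boundary of a thin M\"obius neighborhood of this curve is a circle of length~$2L$. Inside the neighborhood, the leaves join antipodal points. Outside it, the six separatrices cut the circle into six intervals, and the leaves pair these intervals by translations, since they preserve~$\theta$. These data determine the foliation. Up to rotation and renaming, there are five patterns of pairs:
\[
abcabc,\qquad abacbc,\qquad aabccb,\qquad aabcbc,\qquad aabbcc.
\]
We use the letters also for the lengths, so $L=a+b+c$. In the first two patterns, the intervals $b$ are antipodal, which gives closed leaves. In the third, the midpoints of $aa$ and $cc$ are antipodal, which gives a saddle connection. In the fourth, the pairings split the six endpoints into two classes, so they do not belong to one singularity. Hence the foliation is $\calF_x/\iota$ with $x=(a,b,c)$.

It remains to see that $x\in\calR_3$. This criterion is known (see~\cite{AS13,DHS}), and we include the short argument. Otherwise, by Lemma~\ref{lem:twist}, we may assume that none of $a,b,c$ exceeds the sum of the other two. In case of equality, an upper foot lies above a lower foot, which gives a saddle connection. If all inequalities are strict, put $t=(a+b-c)/2$. The points $t$, $t+2a+b+c$ and $t+a+c$ lie in the first intervals labeled $a$, $c$ and $b$, respectively. The pairing followed by the antipodal map permutes them cyclically, which gives a closed leaf.
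\end{proof}

\subsection{The action on the homology of cyclic covers}

Write $h=\tilde h_g=T_1r$, and put $e_n=h^n(\alpha_1)$ and $f_n=h^n(\beta_1)$. For $0\le n<g$, these arcs are $\alpha_{n+1}$ and~$\beta_{n+1}$. In the plane picture of Section~\ref{sec:surfaces}, $e_g$ crosses $A_1$ from $(1,1)$ to $(2-g,2)$, and $f_g$ crosses $B_1$ from $(1,g+1)$ to~$(2,2)$. They cut $\calA$ into two disks. So $S_g$ has a cell structure with vertices $P,Q$, edges $e_n,f_n$ for $0\le n\le g$, and two faces giving the relations
\begin{equation}\label{eq:faces}
\begin{aligned}
e_0f_0&=e_g(f_1e_1\cdots f_{g-1}e_{g-1})f_g,\\
f_0e_0&=f_g(e_1f_1\cdots e_{g-1}f_{g-1})e_g.
\end{aligned}
\end{equation}
The arc $e_{-1}=T_g^{-1}(\alpha_g)$ crosses $A_g$ from $(1,g)$ to $(g,g+1)$. It is therefore homotopic to $e_{g-1}f_g(e_1f_1\cdots e_{g-2}f_{g-2})e_{g-1}$. Using \eqref{eq:faces} and the symmetry $\iota$, we obtain
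\begin{equation}\label{eq:shift}
e_{-1}f_{g-1}e_g=e_{g-1}f_0e_0,\qquad f_{-1}e_{g-1}f_g=f_{g-1}e_0f_0.
\end{equation}
Thus $h^{-1}$ is homotopic to the cellular map that lowers all subscripts by one, with $e_{-1}$ and $f_{-1}$ defined by~\eqref{eq:shift}.

Let $z$ and $w$ be $(g-1)$th roots of unity. The values $\chi(e_n)=w^n$ and $\chi(f_n)=zw^{-n}$, for $-1\le n\le g$, satisfy \eqref{eq:faces} and~\eqref{eq:shift}. They define an $h$-invariant character $\chi_{z,w}$ of $H_1(S_g;\Z)$. The loops $e_0f_0$ and $e_1e_0^{-1}$ have values $z$ and $w$, so these characters form a group $(\Z/(g-1))^2$.

Let $\hat S$ be the cover defined by the cocycle $\chi$, whose deck group is the group of $(g-1)$th roots of unity. Let $V_{z,w}\subset H_1(\hat S;\C)$ be the subspace where each deck transformation acts as the corresponding scalar. Let $\hat h$ be the lift of $h$ that fixes the points above~$P$.

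\begin{proposition}\label{prop:poly}
The characteristic polynomial of $h$ on $H_1(S_g;\C)$ is
\[
(t^{g+1}-2t^g+1)(t^{g+1}-2t+1)/(t-1)^2,
\]
and it has no root on the unit circle. For $(z,w)\ne(1,1)$ and $q=t/w$, the determinant of $1-t\hat h^{-1}$ on $V_{z,w}$ is
\[
\Delta_{z,w}(t)=\frac{(1-t^g)(1-q^g)}{(1-t)(1-q)}-\frac{ztq\,(1-t^{g-1})^2}{(1-t)(1-q)(1-zt)(1-zq)}.
\]
\end{proposition}

\begin{proof}
We compute the determinant on the twisted cellular chains, where paths satisfy $[\mu\nu]=[\mu]+\chi(\mu)[\nu]$. The map $\hat h^{-1}$ multiplies the two vertices by $1$ and $w^{-1}$, so the determinant in degree zero is $(1-t)(1-q)$. Substituting \eqref{eq:shift} shows that the cellular map conjugates the two relators \eqref{eq:faces} by $e_{g-1}f_0e_0e_g^{-1}$ and $f_{g-1}e_0f_0f_g^{-1}$. These loops have values $z/w$ and $zw$, and the second is based at~$Q$. So the faces are multiplied by $z/w$ and $z$, and the determinant in degree two is $(1-zq)(1-zt)$.

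In degree one we have $[e_n]\mapsto[e_{n-1}]$ and $[f_n]\mapsto w^{-1}[f_{n-1}]$, which is a block companion matrix. Its determinant is found by substituting $[e_n]=t^ne$ and $[f_n]=q^nf$ into \eqref{eq:shift} and multiplying the two equations by $t$ and~$q$. The result is
\begin{multline*}
\det\begin{pmatrix}1+zt^gq-t^g-zt&q^g-t\\ z(t^g-q)&1+zt^gq-q^g-zq\end{pmatrix}\\
=(1-t^g)(1-q^g)(1-zt)(1-zq)-ztq(1-t^{g-1})^2.
\end{multline*}
For a nontrivial character, the homology vanishes in degrees zero and two, and dividing gives~$\Delta_{z,w}$. For the trivial character, those two degrees contribute a factor $(1-t)^2$, and we obtain the first formula. If $|t|=1$ and $|t^{g+1}+1|=2$, then $t^{g+1}=1$. So the only root of either factor of the numerator on the unit circle is the simple root~$1$.
\end{proof}

We will need the case $g=4$. For $|t|=1$, put $\delta(t)=t^{-3}\Delta_{z,w}(t)$ and $v=wt$. Expanding gives
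\begin{equation}\label{eq:four}
\delta(t)=\begin{cases}
|1+t+t^2+t^3|^2+|1-\bar zt|^2&\text{if } w=1,\ z\ne1,\\
2\re(v^3-v^2-v)+3&\text{if } w\ne1,\ z=1,\\
2\re(v^3-v^2-\bar zv)&\text{if } w\ne1,\ z\ne1.
\end{cases}
\end{equation}

\subsection{Two twists are necessary}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $h=\tau T_c^k$, where $\tau$ is a homeomorphism of finite order~$n$.

\emph{Step 1: five possible orders.} An eigenspace of $\tau_*$ of dimension at least two would contain a nonzero vector orthogonal to~$c$. This would be an eigenvector of $h_*$ with eigenvalue of modulus one, contrary to Proposition~\ref{prop:poly}. So $\tau_*$ has simple eigenvalues. Hence $S_g/\tau$ is a sphere, and by Section~\ref{sec:CW} there are three branch points. Write their monodromies as $\tau^{k_1},\tau^{k_2},\tau^{k_3}$, with $k_1+k_2+k_3\equiv0\pmod n$. The numbers $d_i=\gcd(k_i,n)$ are pairwise coprime, and we order them so that $d_1\le d_2\le d_3$. Then
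\[
\det(t-\tau_*)=\frac{(t^n-1)(t-1)^2}{(t^{d_1}-1)(t^{d_2}-1)(t^{d_3}-1)}.
\]

Put $l=g-1\ge2$. The kernel of any homomorphism $(\Z/l)^2\to\Z/l$ contains an element of order~$l$. So some $\chi=\chi_{z,w}$ of order $l$ satisfies $\chi(c)=1$. This character is invariant under $h$ and $T_c$, hence under~$\tau$. Therefore $l$ divides $\det(1-\tau_*)=n/(d_1d_2d_3)$. Write $n=mld_1d_2d_3$. Comparing degrees gives
\[
l(md_1d_2d_3-2)=d_1+d_2+d_3.
\]
If $d_2\ge2$, then $D=d_1d_2d_3\ge6$, and the right side is at most $D<2(D-2)$. So $d_1=d_2=1$ and $l(md_3-2)=d_3+2$. This forces $d_3\le6$, and the solutions are listed below, with all possible triples up to order and a common sign.
\[
\begin{array}{c|c|c|l}
d_3&g&n&(k_1,k_2,k_3)\\\hline
1&4&9&(1,1,7),\ (4,7,7),\ (4,4,1)\\
2&3&8&(1,5,2),\ (7,7,2),\ (3,3,2)\\
3&6&15&(1,11,3),\ (4,8,3),\ (13,14,3),\\
&&&(1,8,6),\ (11,13,6),\ (2,7,6)\\
4&4&12&(1,7,4)\\
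6&3&12&(1,5,6)
\end{array}
\]

\emph{Step 2: signs.} Since $h_*$ has no eigenvalue on the unit circle, Lemma~\ref{lem:sign} shows that the signs of the eigenlines of $\tau_*$ alternate around the circle. The number $e^{2\pi ij/n}$ is an eigenvalue when no $jk_i$ vanishes modulo~$n$. Its sign records whether the residues of the $jk_i$ add up to $n$ or~$2n$. Two consecutive eigenvalues have equal signs at $j=4,6$ for $(2,7,6)$, at $j=1,3$ for $(1,5,6)$, and at $j=1,2$ for every other triple except $(4,4,1)$ and $(3,3,2)$. Only these two remain.

\emph{Step 3: the triple $\pm(4,4,1)$.} Following the idea of Casson and Gordon~\cite{CG86}, we repeat the sign argument in the triple cover $\hat S$ defined by~$\chi$. The curve $c$ has three disjoint lifts. So $\hat h=\hat\tau\hat T^k$, where $\hat\tau$ is a lift of $\tau$ and $\hat T$ is the product of the three twists. On $V_{z,w}$, the maps $\hat\tau$ and $\hat h$ are related as $U$ and $U'$ in Lemma~\ref{lem:sign}.

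Since $\chi$ is $\tau$-invariant, $\hat S\to S_g/\tau$ is an abelian cover of degree~$27$. Its characters are given by the triples $\frac19(4j+3a,4j-3a,j)$, and $V_{z,w}$ corresponds to $a=1$ or $a=-1$. In either case, the eigenspaces are nonzero for $j=1,2,4,5,7,8$, and their signs are $+,+,+,-,-,-$. The eigenvalue of $\hat\tau$ is $e^{\pm2\pi ij/9}$ times a fixed cube root of unity. So if $\delta$ is nonzero at the six primitive ninth roots of unity, it must change sign four times along them, in cyclic order.

Now use~\eqref{eq:four}. In the first case, $\delta$ is positive at these roots. In the second, it equals $2+2\re v^4>0$. In the third, we may assume by complex conjugation that $\bar z=e^{2\pi i/3}$. At $v=e^{2\pi ij/9}$ with $j=1,2,4,5,7,8$, the values are approximately
\[
0.53,\quad2.76,\quad-2.88,\quad-4.06,\quad-0.65,\quad-1.69.
\]
There are at most two sign changes in each case, a contradiction.

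\emph{Step 4: the triple $\pm(3,3,2)$.} Here $\tau$ is conjugate to the automorphism $(X,Y)\mapsto(\zeta X,Y)$ of the curve $Y^2=X^8-1$, for a primitive eighth root of unity~$\zeta$. Hence $H_1(S_3;\Z/2)$ is the space of even subsets of $\Z/8$ modulo complements. The intersection pairing is the parity of the size of the intersection, and $\tau$ acts by adding~$1$. The class $\{0,1\}$ is a cyclic vector, so $\tau$ is a single unipotent Jordan block. Its three-dimensional invariant subspace $W$ consists of the unions of pairs $\{j,j+4\}$, and is isotropic.

Let $u$ be the class of $kc$ modulo~$2$, so that $hv=\tau(v+(v\cdot u)u)$. Both $h$ and $\tau$ have characteristic polynomial $(t+1)^6$ modulo~$2$. The rank one determinant formula gives $((t-\tau)^{-1}\tau u)\cdot u=0$, so $\tau^ju\cdot u=0$ for all~$j$. Thus $u$ generates an isotropic invariant subspace, and $u\in W$.

The four characters $\chi_{z,w}$ show that the fixed space of $h$ has dimension at least two. That of $\tau$ has dimension one. So some $v$ satisfies $v\cdot u=1$ and $(\tau^{-1}-1)v=u$. If $u\in(\tau-1)W$, then $v\in W$, which is impossible because $W$ is isotropic. The remaining elements of $W$ are the single pairs, so we may take $u=\{0,4\}$. Then $h$ acts as the permutation $(0\,5\,6\,7)(4\,1\,2\,3)$. Consequently $1+h+h^2+h^3$ sends every even subset to the empty set or the full set, and so it vanishes on homology. However, by \eqref{eq:shift} it sends the cycle $e_{-1}+e_0$ to
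\[
e_{-1}+e_3=e_0+f_0+e_2+f_2=\alpha_1+\beta_1+\alpha_3+\beta_3.
\]
This cycle meets $a_1$ exactly once, so it is nonzero. This is the final contradiction.
\end{proof}

\subsection{Counterexamples to Penner's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $N=N_{g+1}$, and regard its mapping class group as a subgroup of that of~$S_g$. Every automorphism of $H_1(N;\Z)=\Z^g\oplus\Z/2$ preserving the mod~$2$ intersection form is induced by a homeomorphism~\cite{MP,GP05}. As $g\ge3$, we can therefore choose $\phi_0$ acting by
\[
\begin{pmatrix}1&2&0\\0&1&2\\0&0&1\end{pmatrix}\oplus\mathrm{id}.
\]

Let $K$ be the kernel of the action on $H_1(N;\R)$. Take a curve $d$ that separates $N$ into two nonorientable surfaces of genus at least two. The twists about all curves $h_g^m(d)$ lie in $K$ and have infinite order. The lifts of these curves fill $S_g$, so $K$ preserves no multicurve in~$S_g$. An infinite subgroup with this property contains a pseudo-Anosov element~$\psi$~\cite{Iva92}. Replacing $\phi_0$ by its square if necessary, we may assume that it does not take the unstable foliation of $\psi$ to a multiple of the stable one. Under this condition, $\phi=\psi^m\phi_0$ is pseudo-Anosov for large~$m$ \cite{Pap82,Iva92}.

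The space $H_1(S_g;\R)$ is the sum of the two eigenspaces of~$\iota$. One is $H_1(N;\R)$, and the intersection form identifies the other with its dual. So every nonzero power of the lift $\tilde\phi$ acts unipotently, with a Jordan block of size three. By Lemma~\ref{lem:height}, no power of $\tilde\phi$ or of $\phi$ arises from Penner's construction. This proves~(1). The map $\iota\tilde\phi$ reverses orientation and has square $\tilde\phi^2$, which proves~(2).

For (3), take $g=4$ and $z=w=e^{2\pi i/3}$. By \eqref{eq:four},
\[
\delta(e^{i\vartheta})=2\cos3\vartheta-2\cos(2\pi/3-2\vartheta)-2\cos\vartheta.
\]
This is greater than $0.1$ at $\vartheta=2\pi/36$ and less than $-0.1$ at $\vartheta=2\pi/30$. So $\hat h$ has an eigenvalue $\mu=e^{i\vartheta}$ with $\vartheta$ strictly between these angles. The degree of $\mu$ is at most $6$ over $\Q(z)$, hence at most $12$ over~$\Q$. A root of unity of such degree has order at most $42$, and the bounds on $\vartheta$ would force the order to lie between $31$ and~$35$. Roots of unity of these orders have degree at least~$16$. So $\mu$ is not a root of unity.

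Let $\Lambda\subset\pi_1(S_4)$ be the common kernel of the nine characters~$\chi_{z,w}$. The involution $\iota$ exchanges $e_n$ and $f_n$, so it permutes these characters. Thus $\Lambda$ is normal of index $18$ in~$\pi_1(N_5)$. A subgroup of order two of the quotient defines a nonorientable cover of degree nine, whose orientable double cover $Y$ corresponds to~$\Lambda$. The nonorientable cover has Euler characteristic $-27$, so it is~$N_{29}$.

Some power of $h_4$ lifts to a pseudo-Anosov map $\phi$ of~$N_{29}$. Since $Y$ covers $\hat S$, a power of the lift of $\phi$ to $Y$ covers a power of~$\hat h$. It therefore has a nonzero power of $\mu$ as an eigenvalue on $H_1(Y;\C)$. By Lemma~\ref{lem:height}, no power of $\phi$ arises from Penner's construction.
\end{proof}

\subsection*{Remarks on the remaining cases}

A transversely orientable pseudo-Anosov foliation of $N_4$ has either one six-pronged singularity or two four-pronged ones. Theorems \ref{thm:normal} and~\ref{thm:N4} classify the mapping classes in the first case. We do not know whether those in the second case always have a power arising from Penner's construction. We also do not know the smallest genus of a nonorientable surface carrying a counterexample with an orientable invariant foliation. Theorem~\ref{thm:false} shows that it is at most~$29$.

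\end{document}
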